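\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[The discriminant term in Vojta's conjecture]{The discriminant term and the exceptional set in Vojta's conjecture for algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin showed that if the exceptional set in Vojta's conjecture is to be independent of the degree of the algebraic points, then the coefficient of the discriminant must be raised from $1$ to at least $\frac32$. We show that in dimension $n\geq 2$ it must be raised to at least $n$. This is already so for $n+2$ hyperplanes in $\PP^n$. Moreover, each coefficient less than $n$ fails, with no divisor at all, on some blow-up of any given $n$-dimensional variety. Assuming Vojta's conjecture for curves, we find varieties for which the best coefficient is exactly $n$.
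\end{abstract}
\maketitle

\section{Introduction}

A conjecture of Vojta \cite{Vo,Vo2} predicts that the height of an algebraic point relative to the canonical divisor, together with its proximity to a given divisor, is controlled by the discriminant of its field of definition. To state it, fix a nonsingular projective variety $X$ over a number field $k$, a canonical divisor $K$, a normal crossings divisor $D$, a big divisor $A$, and a finite set $S$ of places of $k$ containing the archimedean ones.

\begin{conjecture}[Vojta]
\label{vojta}
Put $\theta=1$. For every $\epsilon>0$ and every integer $r\geq 1$ there is a proper Zariski-closed subset $Z\subset X$, containing $\Supp D$, such that
\begin{equation}
\label{ineq}
m_{D,S}(P)+h_K(P)\leq \theta\, d(P)+\epsilon h_A(P)+O(1)
\end{equation}
whenever $P\in X(\kbar)\setminus Z$ and $[k(P):k]\leq r$.
\end{conjecture}

Heights and proximity functions are absolute and logarithmic. For a number field $L$ we put $d(L)=[L:\QQ]^{-1}\log|D_{L/\QQ}|$, and $d(P)=d(k(P))$.

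The exceptional set $Z$ is known to depend on $\epsilon$ \cite{Vo3,LMW} and on $A$ \cite{Lev}. The main result of Levin's paper \cite{Lev} is that it also depends on $r$. One may then ask how large $\theta$ has to be for this last dependence to disappear. Call $\theta\geq 0$ \emph{admissible} for $(X,D)$ if for every $\epsilon>0$ there is a single proper closed subset $Z\supset\Supp D$ outside of which \eqref{ineq} holds for every $r$. The $O(1)$ term is allowed to depend on $r$. Let
\[
\theta(X,D)\in[0,\infty]
\]
be the infimum of the admissible numbers. Our bounds hold for every choice of $k$, $S$, and $A$, so we leave these out of the notation.

Using torsion multisections of semistable elliptic surfaces, Levin found pairs with $\theta(X,D)\geq\frac32$, and he pointed out that his examples do not rule out $\theta=\frac32$ being admissible in general. The other candidate that he discussed is $\theta=\dim X$, the coefficient in Vojta's original formulation \cite{Vo}. For the analogous question about curves in a complex variety, Autissier, Chambert-Loir, and Gasbarri \cite{ACG} had shown, by means of Hecke correspondences on compact Shimura varieties, that no coefficient below $\dim X$ works in general. Over number fields we know of no bound better than Levin's.

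We prove the lower bound $\dim X$ over number fields. It already occurs in the setting of Schmidt's Subspace Theorem.

\begin{theorem}
\label{thyp}
Let $n\geq 2$, and let $D$ be a sum of at least $n+2$ hyperplanes of $\PP^n$, defined over $k$ and in general position. Then
\[
\theta(\PP^n,D)\geq n.
\]
More precisely, let $A$ be a hyperplane, $0\leq\theta<n$, and $0<\epsilon<1-\theta/n$. If $p$ is an odd prime and $r\geq 2p^4$, then no hypersurface of degree at most $p$ contains an exceptional set for \eqref{ineq}.
\end{theorem}

The number $n+2$ cannot be lowered, since for at most $n+1$ hyperplanes the left side of \eqref{ineq} is bounded above. For rational points, the exceptional set in the Subspace Theorem consists of hyperplanes, while for quadratic points it may have to contain a conic \cite[\S7]{Lev2}. By Theorem~\ref{thyp}, the degree of any hypersurface containing it grows at least like $r^{1/4}$.

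Our second result shows that the phenomenon requires no special geometry.

\begin{theorem}
\label{tall}
Let $X$ be any nonsingular projective variety of dimension $n\geq 2$ over $k$, and let $\delta>0$.
\begin{enumerate}
\item[(a)] There is a nonsingular very ample divisor $D$ on $X$ with $\theta(X,D)\geq n-\delta$.
\item[(b)] There is a birational morphism $\tilde X\to X$, with $\tilde X$ nonsingular and projective, such that $\theta(\tilde X,0)\geq n-\delta$. If $n=2$, then $\tilde X$ can be taken to be the blow-up of $X$ at a finite set of points.
\end{enumerate}
Both $D$ and $\tilde X$ can be chosen over $k$.
\end{theorem}

\begin{corollary}
\label{cf}
Let $n\geq2$. Suppose that for every $n$-dimensional pair $(X,D)$ and every $\epsilon>0$, inequality \eqref{ineq} holds with $\theta=f(n)$ for all algebraic points outside a proper closed subset, with an $O(1)$ term that may depend on $[k(P):k]$. Then $f(n)\geq n$. The same conclusion holds if one considers only $D=0$ and varieties in a single birational class.
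\end{corollary}

In particular, the coefficient $\frac32$ fails in every dimension $n\geq 2$, and it fails even for rational surfaces with $D=0$. Finally, for certain products of curves the lower bound is matched by a conditional upper bound.

\begin{theorem}
\label{tprod}
Let $n\geq 2$, and let $(X,D)$ be one of the following pairs:
\begin{enumerate}
\item[(a)] $X=(\PP^1)^n$, and $D$ is the sum of the fibers over $0,1,\infty$ of the $n$ projections;
\item[(b)] $X=B^n$, where $B$ is the Fermat quartic curve, and $D=0$.
\end{enumerate}
Then $\theta(X,D)\geq n$. If Conjecture~\ref{vojta} holds for curves, then $\theta(X,D)=n$.
\end{theorem}

Apart from the last sentence of Theorem~\ref{tprod}, these results are unconditional. We do not decide whether $\theta(X,D)\leq\dim X$ for every pair, as Vojta's original formulation would imply.

The proofs use two earlier ideas. From \cite{ACG} we take the use of Hecke correspondences to produce a dense family of curves, and from \cite{Lev} the lifting of points of small discriminant through \'etale covers. To these we add the observation that the Hecke transforms of odd degree of Legendre's function $\lambda$ take each of the values $0,1,\infty$ at the same places as $\lambda$. Because of this, $n$ of them can be combined into a solution of the unit equation $u_1+\cdots+u_{n+1}=1$ with no loss of height. This is done in Section~\ref{smod}. In Section~\ref{sall} we transfer the solutions to an arbitrary variety, and we remove the divisor by converting the unit equation into a statement about greatest common divisors. Section~\ref{sprod} treats products of curves.

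\section{Modular Equations and Hyperplanes in Projective Space}
\label{smod}

We begin with some generalities. For an effective divisor $E$ and a point $P\notin\Supp E$, let $N_E(P)$ be the contribution of the finite places to $h_E(P)$. Then $-O(1)\leq N_E(P)\leq h_E(P)+O(1)$. On a set of points where $N_E$ is bounded we have $m_{E,S}=h_E+O(1)$. For number fields $L$ and $L'$ we have $d(L)\leq d(LL')\leq d(L)+d(L')$. Hence a fixed finite extension of the ground field changes $d(P)$ only by $O(1)$. We will use the following form of the Chevalley--Weil theorem \cite[Th.~5.1.6]{Vo}.

\begin{theorem}[Chevalley--Weil, Vojta]
\label{CW}
Let $\pi:V\to V'$ be a finite surjective morphism of nonsingular projective varieties over a number field, and let $R$ be its ramification divisor. For points $Q\notin\Supp R$ of bounded degree,
\[
d(Q)\leq d(\pi(Q))+N_R(Q)+O(1).
\]
\end{theorem}

Let $\HH$ be the upper half-plane and put $q=e^{\pi i\tau}$ for $\tau\in\HH$. Legendre's function $\lambda$ identifies the modular curve $X(2)$ with $\PP^1$ and sends the three cusps to $0,1,\infty$. Two points of $\PP^1(\QQ)$ give the same cusp exactly when they have the same image in $\PP^1(\mathbb{F}_2)$. We have
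\[
\lambda/16\in q+q^2\ZZ[[q]].
\]
As $\gamma$ runs through $\SL_2(\ZZ)$, the function $\lambda\circ\gamma$ runs through the functions $\phi(\lambda)$, where $\phi$ is one of the six automorphisms of $\PP^1$ that permute $0,1,\infty$.

Fix an odd prime $p$ and put $\zeta=e^{2\pi i/p}$. Let $M_p$ be the set of integer matrices of determinant $p$ that are congruent to the identity modulo $2$. It is the disjoint union of the cosets $\Gamma(2)g_j$, $0\leq j\leq p$, where
\[
g_j=\begin{pmatrix}1&2j\\0&p\end{pmatrix}\quad(0\leq j<p),\qquad
g_p=\begin{pmatrix}p&0\\0&1\end{pmatrix}.
\]
Put $y_j(\tau)=\lambda(g_j\tau)$. Since $g_j\Gamma(2p)g_j^{-1}\subset\Gamma(2)$, each $y_j$ is a rational function on the curve $C=X(2p)$. The map $\lambda:C\to\PP^1$ is unramified outside the cusps and has degree
\[
\mu=p(p^2-1)/2.
\]
The expansion of $y_j$ is obtained from that of $\lambda$ by replacing $q$ with $\zeta^jq^{1/p}$ if $j<p$, and with $q^p$ if $j=p$. Thus the $y_j$ are distinct, and they are defined on the standard model of $C$ over $\QQ(\zeta)$ \cite[\S6.2]{Shi}.

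Recall that an algebraic number $x$ is an \emph{exceptional unit} if $x$ and $1-x$ are both units. Equivalently, all six numbers $\phi(x)$ are algebraic integers. The polynomial $\Phi$ in the next lemma is the classical modular equation for $\lambda$ (see \cite[Ch.~4]{BB}); we include a proof of the properties that we need.

\begin{lemma}
\label{lmod}
The functions $y_0,\ldots,y_p$ have the following properties.
\begin{enumerate}
\item[(a)] Each $y_j$ has degree $\mu$ on $C$.
\item[(b)] For $a\in\{0,1,\infty\}$, the sets $y_j^{-1}(a)$ and $\lambda^{-1}(a)$ are equal.
\item[(c)] There is a polynomial $\Phi\in\ZZ[x,y]$ with $\Phi(\lambda,y)=\prod_{j=0}^p(y-y_j)$.
\item[(d)] If $Q\in C(\Qbar)$ and $\lambda(Q)$ is an exceptional unit, then so is each $y_j(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Gamma(2p)$ and $g_j\Gamma(2p)g_j^{-1}$ have the same covolume. For (b), neither function takes the values $0,1,\infty$ on $\HH$, and for $s\in\PP^1(\QQ)$ the points $s$ and $g_js$ have the same image in $\PP^1(\mathbb{F}_2)$.

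The group $\Gamma(2)$ permutes the $y_j$. Their elementary symmetric functions are therefore rational functions of $\lambda$, and by (b) they are polynomials. This defines $\Phi=\sum c_{ab}x^ay^b\in\CC[x,y]$. The elementary symmetric functions of the $y_j/16$ are power series in $q$ with coefficients in $\ZZ[\zeta]$. These coefficients are Galois invariant, so the series lie in $\ZZ[[q]]=\ZZ[[\lambda/16]]$. Hence $16^{-p-1}\Phi(16x,16y)$ has integer coefficients, and
\begin{equation}
\label{half}
c_{ab}\in\ZZ\quad\text{if } a+b\leq p+1.
\end{equation}
Since $\SL_2(\ZZ)$ normalizes both $\Gamma(2)$ and $M_p$, for each of the six maps $\phi$ we have
\begin{equation}
\label{sym}
\Phi(\phi(\lambda),y)=\prod_{j=0}^p\bigl(y-\phi(y_j)\bigr).
\end{equation}
By (b), the product $\prod_j y_j$ is a monomial in $\lambda$. Its expansion begins with $(16q)^{p+1}$, so it equals $\lambda^{p+1}$. Taking $\phi(x)=1/x$ in \eqref{sym} now gives
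\[
(xy)^{p+1}\Phi(1/x,1/y)=\Phi(x,y),
\]
that is, $c_{ab}=c_{p+1-a,\,p+1-b}$. Together with \eqref{half}, this proves (c). Finally, (c) and \eqref{sym} show that $\phi(y_j)$ is integral over $\ZZ[\phi(\lambda)]$ for every $\phi$, which gives (d).
\end{proof}

Let $n\geq 2$. For $\bx=(x_1,\ldots,x_n)$ define
\begin{equation}
\label{udef}
u_i(\bx)=x_i\prod_{l<i}(1-x_l)\quad(1\leq i\leq n),\qquad u_{n+1}(\bx)=\prod_{l=1}^n(1-x_l).
\end{equation}
By induction, $1-u_1-\cdots-u_i=\prod_{l\leq i}(1-x_l)$ for $i\leq n$. In particular,
\[
u_1+\cdots+u_{n+1}=1,
\]
and the morphism
\[
\Psi:\mathbb{A}^n\to\PP^n,\qquad \Psi(\bx)=(1:u_1(\bx):\cdots:u_n(\bx)),
\]
is birational, with inverse $x_i=u_i/(1-u_1-\cdots-u_{i-1})$. If the $x_i$ are exceptional units, then $u_1,\ldots,u_{n+1}$ are units and $\QQ(\Psi(\bx))=\QQ(\bx)$.

\begin{proposition}
\label{key}
Let $n\geq 2$, let $p$ be an odd prime, and let $Z\subset\PP^n$ be a hypersurface over $\Qbar$ of degree at most $p$. There is a sequence $\bx_\nu$ of $n$-tuples of exceptional units, with $[\QQ(\bx_\nu):\QQ]\leq 2p^4$, such that the points $P_\nu=\Psi(\bx_\nu)$ lie outside $Z$, their heights tend to infinity, and
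\begin{align}
d(P_\nu)&\leq \frac1n\,h(P_\nu)+O(1),\label{keyd}\\
\frac{\log\bigl|\operatorname{Norm}_{\QQ(\bx_\nu)/\QQ}(1-u_n(\bx_\nu))\bigr|}{[\QQ(\bx_\nu):\QQ]}&=h(P_\nu)+O(1).\label{keyn}
\end{align}
The implied constants are independent of $\nu$.
\end{proposition}

\begin{proof}
We first choose a curve. Let $G$ be a form defining $Z$. The polynomial $G(1,u_1(\bx),\ldots,u_n(\bx))$ is nonzero, because $\Psi$ is dominant, and it has degree at most $p$ in each variable. It therefore cannot vanish on the whole of $\{y_0,\ldots,y_p\}^n\subset\Qbar(C)^n$. Choose an $n$-tuple $\mathbf{y}=(y_{j_1},\ldots,y_{j_n})$ at which it does not vanish. Then $\psi=\Psi(\mathbf{y})$ is a morphism $C\to\PP^n$ whose image is not contained in $Z$.

By Lemma~\ref{lmod}(b), the functions $u_i(\mathbf{y})$ have poles only at the cusps in $\lambda^{-1}(\infty)$. At such a cusp every $y_{j_l}$ has a pole, say of order $e_l>0$, and for $i\leq n$ the function $u_i(\mathbf{y})$ has a pole of order $e_1+\cdots+e_i$. Let $E$ be the polar divisor of $u_n(\mathbf{y})$. It follows that $\psi^*\mathcal{O}(1)\cong\mathcal{O}(E)$, and by Lemma~\ref{lmod}(a) that $\deg E=n\mu$. The Manin--Drinfeld theorem \cite{Dr} says that a divisor of degree zero supported on the cusps of $C$ has finite order in the divisor class group. Applying this to $E-n\lambda^*(\infty)$, we obtain
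\begin{equation}
\label{heights}
h(\psi(Q))=h\bigl(u_n(\mathbf{y}(Q))\bigr)+O(1)=n\,h(\lambda(Q))+O(1)
\end{equation}
for all noncuspidal $Q\in C(\Qbar)$.

Next we choose points on $C$. Let $\eta=1+\sqrt2$, and for $\nu\geq 1$ let $\xi_\nu$ be a root of
\[
\xi(1-\xi)=\eta^\nu.
\]
Then $\xi_\nu$ is an exceptional unit, and
\[
h(\xi_\nu)=\frac12h(\eta^\nu)+O(1)=\frac{\nu}{4}\log\eta+O(1).
\]
The relative discriminant of $\QQ(\sqrt2,\xi_\nu)$ over $\QQ(\sqrt2)$ divides $1-4\eta^\nu$, whose norm is at most $25\eta^\nu$ in absolute value. Hence
\begin{equation}
\label{dxi}
d(\xi_\nu)\leq\frac{\nu}{4}\log\eta+O(1)=h(\xi_\nu)+O(1).
\end{equation}
Choose $Q_\nu\in C(\Qbar)$ with $\lambda(Q_\nu)=\xi_\nu$, and put $\bx_\nu=\mathbf{y}(Q_\nu)$, so that $P_\nu=\psi(Q_\nu)$. The coordinates of $\bx_\nu$ are exceptional units by Lemma~\ref{lmod}(d). They lie in $\QQ(\zeta)(Q_\nu)$, a field of degree at most $4(p-1)\mu\leq 2p^4$. By \eqref{heights} we have $h(P_\nu)\to\infty$, and after discarding finitely many terms we have $P_\nu\notin Z$.

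The ramification divisor $R$ of $\lambda:C\to\PP^1$ is at most $\lambda^*([0]+[1]+[\infty])$. As $\xi_\nu$ is an exceptional unit, $N_R(Q_\nu)$ is bounded. By Theorem~\ref{CW}, \eqref{dxi}, and \eqref{heights},
\[
d(P_\nu)\leq d(Q_\nu)+O(1)\leq h(\xi_\nu)+O(1)=\frac1n\,h(P_\nu)+O(1).
\]
This is \eqref{keyd}.

To prove \eqref{keyn}, let $\sigma:\Qbar\to\CC$ be any embedding. Since
\[
\sigma(\xi_\nu)(1-\sigma(\xi_\nu))=(1\pm\sqrt2)^\nu,
\]
the spherical distance from $\sigma(\xi_\nu)$ to $\{0,1,\infty\}$ tends to zero, uniformly in $\sigma$. By Lemma~\ref{lmod}(c), the coordinates of $\sigma(\bx_\nu)$ are roots of $\Phi(\sigma(\xi_\nu),y)$. They are therefore values of the functions $y_j$ at a complex point of $C$ above $\sigma(\xi_\nu)$. By Lemma~\ref{lmod}(b) and the compactness of $C(\CC)$, for large $\nu$ all of these coordinates are close to one and the same $a\in\{0,1,\infty\}$.

Write $w_\nu=u_n(\bx_\nu)$. By \eqref{udef}, $\sigma(w_\nu)$ is close to $0$ if $a=0$ or $a=1$ (here we use $n\geq2$), and it is close to $\infty$ if $a=\infty$. After discarding finitely many more terms, we have $|\sigma(w_\nu)|\notin[\frac12,2]$ for all $\sigma$, and so
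\[
\bigl|\log|1-\sigma(w_\nu)|-\log^+|\sigma(w_\nu)|\bigr|\leq\log 2.
\]
Since $w_\nu$ is an algebraic integer, averaging over the embeddings of $\QQ(\bx_\nu)$ shows that the left side of \eqref{keyn} is $h(w_\nu)+O(1)$. By \eqref{heights} this is $h(P_\nu)+O(1)$.
\end{proof}

From now on $z_0,\ldots,z_n$ are the coordinates on $\PP^n$, $\Delta$ is the sum of the coordinate hyperplanes, and $\Pi$ is the hyperplane $z_0=z_1+\cdots+z_n$. Because $u_1,\ldots,u_{n+1}$ are units, the points of Proposition~\ref{key} satisfy
\begin{equation}
\label{integral}
N_\Delta(P_\nu)=O(1),\qquad N_\Pi(P_\nu)=O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thyp}]
After a linear change of coordinates over $k$, we have $D\geq\Delta+\Pi$. Suppose that an exceptional set for some $r\geq 2p^4$ lies in a hypersurface $Z$ of degree at most $p$, and take the points $P_\nu\notin Z$ of Proposition~\ref{key}. They satisfy $[k(P_\nu):k]\leq r$. By \eqref{integral},
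\[
m_{D,S}(P_\nu)+h_K(P_\nu)\geq (n+2)h(P_\nu)-(n+1)h(P_\nu)-O(1)=h(P_\nu)-O(1).
\]
By \eqref{keyd}, the right side of \eqref{ineq} is at most $(\theta/n+\epsilon)h(P_\nu)+O(1)$. Since $\theta/n+\epsilon<1$ and $h(P_\nu)\to\infty$, this is a contradiction.

Every proper closed subset lies in a hypersurface, and every big divisor on $\PP^n$ is linearly equivalent to a positive multiple of a hyperplane. Hence no $\theta<n$ is admissible.
\end{proof}

\section{Arbitrary Varieties and Their Blow-ups}
\label{sall}

The remaining lower bounds will be deduced from the following criterion.

\begin{lemma}
\label{crit}
Let $H$ be a big divisor on $X$, and let $a,b,b'>0$. Suppose that for every proper closed subset $Z\supset\Supp D$ there are points $Q_\nu\notin Z$ of bounded degree and real numbers $s_\nu\to\infty$ such that
\begin{gather*}
m_{D,S}(Q_\nu)+h_K(Q_\nu)\geq as_\nu-O(1),\\
d(Q_\nu)\leq bs_\nu+O(1),\qquad h_H(Q_\nu)\leq b's_\nu+O(1).
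\end{gather*}
Then $\theta(X,D)\geq a/b$.
\end{lemma}

\begin{proof}
Choose an integer $M>0$ such that $MH-A$ is linearly equivalent to an effective divisor $G$. Then $h_A\leq Mh_H+O(1)$ outside $\Supp G$. Given $0\leq\theta<a/b$, choose $\epsilon>0$ with $\theta b+\epsilon Mb'<a$. For any $Z$, the points associated with $Z\cup\Supp G$ violate \eqref{ineq}.
\end{proof}

As a first illustration, let $V_m\subset\PP^{n+1}$ be the Fermat hypersurface
\[
w_0^m=w_1^m+\cdots+w_{n+1}^m,\qquad m>n+2.
\]
Following Vojta's method of removing a divisor by a ramified cover \cite[Prop.~5.4.1]{Vo}, which is also used in \cite{Lev}, we lift the points $P_\nu$ through the map $(w_0^m:\cdots:w_n^m):V_m\to\PP^n$. This map ramifies only over $\Delta+\Pi$. By \eqref{integral} and Theorem~\ref{CW}, Lemma~\ref{crit} applies with $s_\nu=h(P_\nu)$, $a=(m-n-2)/m$, and $b=1/n$. Thus
\[
\theta(V_m,0)\geq n\left(1-\frac{n+2}{m}\right).
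\]
For example, on a Fermat surface of degree at least $9$, no set $Z$ in Conjecture~\ref{vojta} can serve for all $r$.

The proof of Theorem~\ref{tall} rests on the same fact: extracting $m$th roots of units divides the height by $m$ and changes the discriminant term only by a bounded amount.

\begin{proof}[Proof of Theorem~\ref{tall}]
By linear projection, choose a finite surjective morphism $\pi:X\to\PP^n$ over $k$ such that the pullback $H$ of a hyperplane is very ample. Its ramification divisor is $R\sim K_X+(n+1)H$. Fix an integer $c>0$ for which $cH+K_X$ and $cH-R$ are ample.

Let $m>2c$, and let $[m]:\PP^n\to\PP^n$ raise each coordinate to the $m$th power. Let $W\subset\PP^n$ be the linear subspace of codimension two defined by
\[
z_0-z_n=0,\qquad z_0+z_1+\cdots+z_{n-1}=0.
\]
The scheme $[m]^{-1}(\Pi)$ is a Fermat hypersurface, so it is nonsingular. The scheme $[m]^{-1}(W\setminus\Delta)$ is also nonsingular, since $[m]$ is \'etale outside $\Delta$. Compose $\pi$ with a general element of $\operatorname{PGL}_{n+1}(k)$; this affects neither $R$, the class of $H$, nor $c$. By Kleiman's transversality theorem \cite[Th.~III.10.8]{Har}, the map $\rho=[m]\circ\pi$ then has the property that the schemes $\rho^{-1}(\Pi)$ and $\rho^{-1}(W\setminus\Delta)$ are nonsingular, of codimensions one and two respectively.

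Let $T=(1:t_1:\cdots:t_n)$ run through points of bounded degree whose coordinates are units, and let $Q\in\rho^{-1}(T)\setminus\Supp R$. The point $\pi(Q)$ also has unit coordinates, and $[m]$ ramifies only along $\Delta$. Applying Theorem~\ref{CW} first to $[m]$ and then to $\pi$, we find that $d(Q)\leq d(T)+h_R(Q)+O(1)$. By functoriality and the choice of $c$,
\begin{equation}
\label{lift}
\begin{gathered}
h_H(Q)=\frac1m h(T)+O(1),\qquad h_{K_X}(Q)\geq-\frac cm h(T)-O(1),\\
d(Q)\leq d(T)+\frac cm h(T)+O(1).
\end{gathered}
\end{equation}

(a) Let $D=\rho^*\Pi\sim mH$, a nonsingular very ample divisor. Given a proper closed subset $Z\subset X$, apply Proposition~\ref{key}, with $p$ large, to a hypersurface containing $\rho(Z\cup\Supp R)$. Choose $Q_\nu\in\rho^{-1}(P_\nu)$ and put $s_\nu=h(P_\nu)$. By \eqref{integral},
\[
m_{D,S}(Q_\nu)=m_{\Pi,S}(P_\nu)+O(1)=s_\nu+O(1).
\]
Now \eqref{keyd}, \eqref{lift}, and Lemma~\ref{crit} give
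\[
\theta(X,D)\geq\frac{1-c/m}{1/n+c/m},
\]
which is at least $n-\delta$ when $m$ is large.

(b) Here we use Silverman's interpretation \cite{Sil} of a greatest common divisor as a height relative to an exceptional divisor. Blow up $X$ along the subscheme $\rho^{-1}(W)$, and take a projective resolution of singularities over $k$ that is an isomorphism over the nonsingular locus. Call the result $\beta:\tilde X\to X$. If $n=2$, then $W$ is the point $(1:-1:1)\notin\Delta$. In that case $\rho^{-1}(W)$ is finite and reduced, and no resolution is needed.

Write $K_{\tilde X}=\beta^*K_X+E$, with $E$ effective and exceptional. Let $F$ be the scheme-theoretic inverse image of $W$ in $\tilde X$, which is an effective divisor, and let $\tilde\Delta=(\rho\circ\beta)^*\Delta$. Outside $\tilde\Delta$, the map $\beta$ is the blow-up of a nonsingular center of codimension two, so $E$ and $F$ agree there. Consequently
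\begin{equation}
\label{FE}
F\leq E+M\tilde\Delta
\end{equation}
for some integer $M\geq 0$.

Define a rational map $\chi$ from $\PP^n$ to itself by sending $(1:u_1:\cdots:u_n)$ to $(1:t_1:\cdots:t_n)$, where $u_{n+1}=1-u_1-\cdots-u_n$ and
\[
t_i=u_i/u_{n+1}\quad(1\leq i<n),\qquad t_n=u_n.
\]
The unit equation becomes
\begin{equation}
\label{gcd}
1-t_n=u_{n+1}(1+t_1+\cdots+t_{n-1}).
\end{equation}
This recovers $u_{n+1}$, and hence all the $u_i$, from the $t_i$. So $\chi$ is birational. It is given by quadratic forms with no common zero outside $\Delta+\Pi$.

Let $Z\subset\tilde X$ be a proper closed subset, enlarged so as to contain the exceptional locus of $\beta$ and the supports of $E$, $F$, and $\beta^*R$. Since $\chi$ is dominant, we can apply Proposition~\ref{key} in such a way that the points $T_\nu=\chi(P_\nu)$ lie outside $\rho(\beta(Z))$. Put $s_\nu=h(P_\nu)$. The points $T_\nu$ have bounded degree and unit coordinates, and
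\begin{equation}
\label{Test}
h(T_\nu)\leq 2s_\nu+O(1),\qquad d(T_\nu)\leq d(P_\nu)\leq s_\nu/n+O(1).
\end{equation}
Choose $Q_\nu\in\rho^{-1}(T_\nu)$. There is a unique point $\tilde Q_\nu$ of $\tilde X$ above $Q_\nu$. It lies outside $Z$ and has the same field of definition as $Q_\nu$.

The two linear forms defining $W$ generate the ideal of $F$ locally. Therefore, at a point above $(1:t_1:\cdots:t_n)$, a Weil function for $F$ at a place $v$ is
\[
-\log\frac{\max\{|1-t_n|_v,\ |1+t_1+\cdots+t_{n-1}|_v\}}{\max\{1,|t_1|_v,\ldots,|t_n|_v\}}.
\]
Evaluate this at $\tilde Q_\nu$ with $v$ finite. The denominator is $1$. Since $u_{n+1}(\bx_\nu)$ is a unit, \eqref{gcd} shows that the numerator is $|1-u_n(\bx_\nu)|_v$. Summing over the finite places and using \eqref{keyn}, we obtain
\[
N_F(\tilde Q_\nu)=s_\nu+O(1).
\]
Also $N_{\tilde\Delta}(\tilde Q_\nu)=N_\Delta(T_\nu)+O(1)$ is bounded. It follows from \eqref{FE} that
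\[
h_E(\tilde Q_\nu)\geq N_E(\tilde Q_\nu)-O(1)\geq s_\nu-O(1).
\]
Together with \eqref{lift} and \eqref{Test}, this gives
\begin{gather*}
h_{K_{\tilde X}}(\tilde Q_\nu)\geq\left(1-\frac{2c}{m}\right)s_\nu-O(1),\\
d(\tilde Q_\nu)\leq\left(\frac1n+\frac{2c}{m}\right)s_\nu+O(1),\qquad
h_{\beta^*H}(\tilde Q_\nu)\leq\frac2m s_\nu+O(1).
\end{gather*}
The divisor $\beta^*H$ is big, so Lemma~\ref{crit} yields
\[
\theta(\tilde X,0)\geq\frac{1-2c/m}{1/n+2c/m}.
\]
Again this is at least $n-\delta$ when $m$ is large.
\end{proof}

Corollary~\ref{cf} follows from part (b) by letting $\delta$ tend to zero.

\section{Products of Curves and the Exact Coefficient}
\label{sprod}

We now prove Theorem~\ref{tprod}. The curves used for part (b) are of the kind constructed in \cite{ACG}. We have to supply them with points on which Vojta's inequality is sharp; for earlier results on its sharpness for curves, see Song and Tucker \cite{ST}.

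\begin{proof}[Proof of Theorem~\ref{tprod}]
Consider first the pair in (a). Given a proper closed subset $Z$, apply Proposition~\ref{key} to a hypersurface containing $\Psi(Z\cap\mathbb{A}^n)$. The tuples $\bx_\nu$ are points of $X\setminus Z$ on which $N_D$ is bounded. Let $H$ have multidegree $(1,\ldots,1)$ and put $s_\nu=h_H(\bx_\nu)$. As $K+D\sim H$, the left side of \eqref{ineq} is $s_\nu+O(1)$. The polynomials \eqref{udef} have degree at most one in each variable, so $h(P_\nu)\leq s_\nu+O(1)$. Hence $s_\nu\to\infty$ and $d(\bx_\nu)\leq s_\nu/n+O(1)$. Lemma~\ref{crit} gives $\theta(X,D)\geq n$.

For (b), write $B$ in affine form as $x^4+y^4=1$. The function $x^4$ makes $B$ a Galois cover of $\PP^1$, ramified only over $0,1,\infty$ and with index $4$ over each. Thus $B(\CC)=\Gamma\backslash\HH$, where $\Gamma$ is a torsion-free subgroup of finite index in the triangle group of signature $(4,4,4)$. That triangle group is arithmetic \cite{Tak}, so the commensurator of $\Gamma$ is dense in $\operatorname{PSL}_2(\mathbb{R})$.

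Let $Z\subset B^n$ be a proper closed subset. By density, there are $\gamma_1,\ldots,\gamma_n$ in the commensurator such that the image in $B^n$ of $\tau\mapsto(\gamma_1\tau,\ldots,\gamma_n\tau)$ is not contained in $Z$. Let $C'$ be the quotient of $\HH$ by $\bigcap_i\gamma_i^{-1}\Gamma\gamma_i$. The $\gamma_i$ induce finite \'etale maps $\phi_i:C'\to B$. The cover $\phi_1$ can be defined over $\Qbar$. The other $\phi_i$ are then defined over $\Qbar$ as well, because there are only finitely many nonconstant maps $C'\to B$.

The map $(x,y)\mapsto(x,y^2)$ is a double cover from $B$ to the curve $B_1$ of genus one given by $w^2=1-x^4$. Its ramification divisor is a canonical divisor of $B$. Choose a finite extension $k'$ of $k$ over which $C'$ and the $\phi_i$ are defined and for which $B_1(k')$ is infinite. Lift infinitely many points of $B_1(k')$, away from the branch locus, to points $b_\nu\in B(\kbar)$. Lift these in turn through $\phi_1$ to points $c_\nu\in C'(\kbar)$. The $c_\nu$ have bounded degree, and $s_\nu=h_{K_B}(b_\nu)$ tends to infinity by Northcott's theorem. Two applications of Theorem~\ref{CW} give $d(c_\nu)\leq s_\nu+O(1)$.

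All but finitely many of the points $Q_\nu=(\phi_1(c_\nu),\ldots,\phi_n(c_\nu))$ lie outside $Z$. Since $\phi_i^*K_B\sim K_{C'}\sim\phi_1^*K_B$ for every $i$, we have
\[
h_{K_X}(Q_\nu)=ns_\nu+O(1),\qquad d(Q_\nu)\leq s_\nu+O(1).
\]
Lemma~\ref{crit}, with $H=K_X$, gives $\theta(X,0)\geq n$.

For the upper bound, let $X=C_1\times\cdots\times C_n$ be any product of nonsingular projective curves, and let $D$ be the sum of the pullbacks of reduced divisors $D_i$ on $C_i$. Assume Conjecture~\ref{vojta} for each pair $(C_i,D_i)$, with an ample divisor $A_i$. A proper closed subset of a curve is finite, so for each $r$ the exceptional points outside $D_i$ can be absorbed into the $O(1)$ term. Let $A'$ be the sum of the pullbacks of the $A_i$. For $P=(P_1,\ldots,P_n)$ we have $d(P_i)\leq d(P)$. Adding the $n$ inequalities, we get, for every $\epsilon'>0$ and every $r$,
\[
m_{D,S}(P)+h_K(P)\leq n\,d(P)+\epsilon'h_{A'}(P)+O(1)
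\]
for all $P\notin\Supp D$ with $[k(P):k]\leq r$. Since $A$ is big, there is an $M$ such that $h_{A'}\leq Mh_A+O(1)$ outside a proper closed subset that is independent of $r$. Taking $\epsilon'=\epsilon/M$ shows that $n$ is admissible.
\end{proof}

We close with the geometric counterpart of Theorem~\ref{thyp}. The maps $\psi:C\to\PP^n$ in the proof of Proposition~\ref{key} meet $\Delta+\Pi$ only at the cusps, and the union of their images is Zariski-dense as $p$ and $\mathbf{y}$ vary. If $C$ has genus $g$ and $s$ cusps, then $2g-2+s=\mu$ by the Riemann--Hurwitz formula, and so
\[
\deg\psi^*(K_{\PP^n}+\Delta+\Pi)=n(2g-2+s).
\]
Thus the complement of $n+2$ hyperplanes attains, in logarithmic form, the ratio found in \cite{ACG} for compact Shimura varieties. It is also proved in \cite{ACG} that no curve in a compact quotient of a bounded symmetric domain exceeds this ratio. We do not know whether the coefficient $n$ suffices for the hyperplane complement, in either the geometric or the arithmetic setting, even for four lines in $\PP^2$.

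\end{document}
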